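# A short proof of the Erdős–Schröder central limit theorem for a Wigner matrix and its minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős and Schröder determined the fluctuations of $\operatorname{Tr}f(H)-\operatorname{Tr}f(\widehat H)$, where $H$ is a Wigner matrix and $\widehat H$ is its minor. We give a short, self-contained proof of their theorem, with the same hypotheses on $H$ and the same error bounds. An elementary integral for $|x|$ reduces the statistic to a single quadratic form in the deleted column, and we compute the cumulants of that form. The only outside results used are Burkholder's inequality and the formula for cumulants of products. No local semicircle law is assumed.

## 1. Introduction

### 1.1 The theorem

Let $H=(h_{ij})$ be an $N\times N$ real symmetric or complex Hermitian matrix. Its entries $h_{ij}$, $i\le j$, are independent and centered, and $\mathbb E|h_{ij}|^p\le C_pN^{-p/2}$ for all $p$. As in [ES1], assume
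$$\mathbb E|h_{ij}|^2=\frac1N,\quad \mathbb Eh_{ij}^2=\frac{\sigma_2}N\quad(i<j),\qquad \mathbb E|h_{1j}|^4=\frac{\sigma_4}{N^2}\quad(j\ge2).$$
The constant $\sigma_2$ may be complex, and the entries need not be identically distributed. Let $\widehat H$ be $H$ without its first row and column. Put $\xi_{11}=\sqrt N h_{11}$ and
$$f_N=\operatorname{Tr}f(H)-\operatorname{Tr}f(\widehat H),\qquad \widetilde f_N=\operatorname{Tr}f(H-h_{11})-\operatorname{Tr}f(\widehat H-h_{11}).$$

Our test functions are
$$f(x)=c_0+c_1x+\frac12\int|x-E|\,\mu(dE),\tag{1}$$
where $c_0,c_1\in\mathbb R$ and $\mu=f''$ is a finite real signed measure on $[-10,10]$. Every real $f\in H^2([-10,10])$ has this form, whether it is continued affinely or cut off smoothly as in [ES1]. (All continuations of polynomial growth are equivalent, by the standard bound $\mathbb P(\|H\|>3)=O(N^{-D})$ for every $D$. The proof below does not use this bound.)

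Let $\rho(x)=\frac1{2\pi}\sqrt{4-x^2}$ and $\alpha(x)=\frac1{\pi\sqrt{4-x^2}}$ be the semicircle and arcsine densities on $(-2,2)$. The polynomials $U_k(2\cos\varphi)=\sin((k+1)\varphi)/\sin\varphi$ form an orthonormal basis of $L^2(\rho)$. Set
$$\Omega_f=\int f\alpha,\qquad a_k=\int f'U_k\rho,\qquad \widetilde a_0=\int f'(\rho-\alpha)=-\frac12\int x\rho(x)\,\mu(dx).$$
The last equality holds because $\rho-\alpha=(x\rho/2)'$.

For $|\theta|\le1$ and independent uniform variables $t_0,t_1,\dots$ on $[0,1]$, define
$$\tau_k(\theta)=\mathbb E\prod_{l=1}^k\big(\theta\,\mathbf 1_{t_{l-1}<t_l}+\bar\theta\,\mathbf 1_{t_{l-1}>t_l}\big),\qquad K_\theta(w)=\sum_{k\ge0}\tau_k(\theta)w^{k+1}.\tag{2}$$
Then $\tau_0=1$ and $|\tau_k|\le1$. Replacing each $t_l$ by $1-t_l$ shows that $\tau_k$ is real. For real $\theta$ we have $\tau_k=\theta^k$. The limiting variance is
$$V_f=\sum_{k\ge2}a_k^2+|\sigma_2|^2\sum_{k\ge2}\tau_{k-1}(\sigma_2)\,a_k^2+(\sigma_4-1)a_1^2.\tag{3}$$

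**Theorem.** *Let $f$ be as in (1), and let $\Delta_f$ be a centered Gaussian of variance $V_f$. For every $\varepsilon>0$,*
$$\mathbb Ef_N=\Omega_f+O(N^{-2/3+\varepsilon}),\qquad \mathbb E\widetilde f_N=\Omega_f+O(N^{-2/3+\varepsilon}).$$
*Let $T_N$ be either of the variables*
$$\sqrt N(f_N-\Omega_f)-a_0\xi_{11},\qquad \sqrt N(\widetilde f_N-\Omega_f)-\widetilde a_0\xi_{11}.$$
*Then, for all fixed integers $k,l\ge0$,*
$$\mathbb E\,T_N^k\xi_{11}^l=\mathbb E\Delta_f^k\;\mathbb E\xi_{11}^l+O(N^{-1/6+\varepsilon}).$$
*In particular, $T_N$ converges in distribution to $\Delta_f$ and is asymptotically independent of $\xi_{11}$.*

This is the main theorem of [ES1], with two misprints corrected: the sign of $\widetilde a_0$, and one factor in the formula for the $\sigma_2$ term. Section 7 matches the two statements. The class (1) also contains $|x-E|$, so Kerov's rectangular Young diagrams are covered directly. We do not treat the extensions to $H^1$ functions and to variance profiles that [ES1] mentions without proof.

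### 1.2 Previous work

The limit shape is due to Kerov [K] and Bufetov [Bu]. To my knowledge, the proof in [ES1] is the only previous proof of the full theorem. Its method was adapted to entries of $f(H)$ in [ES2] and to sample covariance matrices in [CE].

Sodin [So] obtained a version of the result by linearizing the Markov–Krein correspondence. His argument is short, but it treats analytic test functions and gives no rate. It also takes as input a central limit theorem for $f(H)_{11}$, such as that of [PRS]. Gorin and Zhang [GZ] proved an analogue for $\beta$-Jacobi ensembles.

### 1.3 What is new

The contribution is the proof. It removes each of the main technical components of [ES1].

| Task | In [ES1] | Here |
|---|---|---|
| Resolvent bounds | Optimal averaged and entrywise local laws, cited | A weaker bound, proved in Lemma 1 |
| Passing from resolvents to $f$ | Helffer–Sjöstrand formula, integrations by parts, Stokes' theorem | One integral for the absolute value |
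| Products of two resolvents | Fluctuation averaging, extended to distinct spectral parameters | One Schur complement per row |
| Evaluating the variance | Analysis of a singular double integral | An absolutely convergent series |
| Higher moments | Bounds on resolvent cycles of every length, fluctuation averaging again, and a Wick theorem | Cumulants of one quadratic form, using only the norm of its matrix |

Several ingredients are borrowed.

- The integral for $|x|$ is Coulson's [Co]. Linearizing $\log G_{11}$ is the idea of [So], and integration along vertical lines appears in [ES2].
- Lemma 1 combines descent in $\operatorname{Im}z$, as in [CMS, GNT], with a martingale estimate of the kind used in [Sh] and the usual stability argument (see [BK]).
- The linear system in Lemma 3 is a version of one in [ES1], although it is derived differently. The Eulerian weights $\tau_k$ appear in [SS].
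- Asymptotic normality of quadratic forms is classical, and was used for matrix entries in [PRS].

## 2. Notation and elementary identities

For deterministic $b>0$, write $X\prec b$ or $X=O_\prec(b)$ if
$$\|X\|_{L^p}\le C_{p,\varepsilon}N^\varepsilon b\qquad\text{for all }p\ge1,\ \varepsilon>0,$$
uniformly in matrix indices and spectral parameters. By Hölder's and Minkowski's inequalities, such bounds can be multiplied, summed and integrated. An event is *negligible* if its probability is $O(N^{-D})$ for every $D$. If $X\prec N^{-c}$ with $c>0$, then $\{|X|>1/2\}$ is negligible.

We write $\|\cdot\|$, $\|\cdot\|_{\rm HS}$ and $\|\cdot\|_{\rm tr}$ for the operator, Hilbert–Schmidt and trace norms. Throughout, $z=E+i\eta$ with $\eta>0$. Bounds in the lower half-plane follow by conjugation. Put
$$\eta_0=N^{-2/3},\qquad \Psi=\frac1{\sqrt{N\eta}},\qquad \Theta=\frac1{N\eta^{3/2}}.$$

**The semicircle transform.** Let $S_\gamma(z)=\int\gamma(x)(x-z)^{-1}dx$ and $m=S_\rho$. Then $m+1/m=-z$ and $|m|<1$. Taking imaginary parts gives
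$$|m|\le\min(1,\eta^{-1})\le\eta^{-1/2},\qquad \sum_{k\ge1}|m|^{2k}=\frac{\operatorname{Im}m}\eta\le\frac1\eta.\tag{4}$$
Differentiating gives $m'=m^2/(1-m^2)$, and so
$$d:=|m-1/m|=|z^2-4|^{1/2}\ge\sqrt{2\eta},\qquad |m'|=\frac{|m|}d,\qquad |m''|=\frac2{d^3}.\tag{5}$$

For $x=2\cos\varphi$ we have $x-z=(1+me^{i\varphi})(1+me^{-i\varphi})/m$. Average the logarithm of the modulus over $\varphi$, and then differentiate in $z$. This gives
$$\int\log|x-z|\,\alpha(x)\,dx=-\log|m|,\qquad S_\alpha=\frac{m'}m,\qquad S_{\alpha-\rho}=mm'.\tag{6}$$
The same factorization gives $(x-z)^{-1}=\sum_{k\ge0}(-1)^km^{k+1}U_k(x)$. Hence
$$S_{U_k\rho}=(-1)^km^{k+1}.\tag{7}$$

**Resolvents.** Let $G=(H-z)^{-1}$. Let $G^{(i)}$ be the resolvent of $H$ with row and column $i$ deleted, padded with zeros to size $N\times N$. Let $h_i$ be the $i$-th column of $H$ with its diagonal entry replaced by $0$. Put
$$s=N^{-1}\operatorname{Tr}G,\qquad s_i=N^{-1}\operatorname{Tr}G^{(i)},\qquad Z_i=h_i^*G^{(i)}h_i-s_i.$$
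The Schur complement formulas are
$$\frac1{G_{ii}}=h_{ii}-z-s_i-Z_i,\qquad G-G^{(i)}=\frac{Ge_ie_i^*G}{G_{ii}},\tag{8}$$
$$Ge_i=G_{ii}(e_i-G^{(i)}h_i),\qquad e_i^*G=G_{ii}(e_i^*-h_i^*G^{(i)}).\tag{9}$$
Since $G^*G=GG^*=(G-G^*)/(2i\eta)$,
$$\|Ge_i\|^2=\|G^*e_i\|^2=\frac{\operatorname{Im}G_{ii}}\eta,\qquad N^{-1}\|G^{(i)}\|_{\rm HS}=\Psi\sqrt{\operatorname{Im}s_i}.\tag{10}$$
By (8), $\operatorname{Tr}(G-G^{(i)})=G_{ii}'/G_{ii}$, where the prime denotes $\partial_z$. Thus (8) and (10) give
$$\|G-G^{(i)}\|_{\rm tr}\le\frac1\eta,\qquad |s-s_i|\le\Psi^2,\qquad \Big|\frac{G_{ii}'}{G_{ii}}\Big|\le\frac1\eta.\tag{11}$$

**Concentration.** Burkholder's inequality [Bk] implies that, for martingale differences $M_j$ and $p\ge2$,
$$\Big\|\sum_jM_j\Big\|_{L^p}^2\le C_p\sum_j\|M_j\|_{L^p}^2.\tag{12}$$
Let $B$ be a matrix independent of $h_i$, let $g_i$ be $h_i$ or $\bar h_i$, and let $\mathbb E_i$ denote expectation over $h_i$. Then
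$$N^{-1}\|B\|_{\rm HS}\prec b\quad\Longrightarrow\quad h_i^*Bg_i-\mathbb E_i\,h_i^*Bg_i\prec b.\tag{13}$$
To see this, condition on $B$. Apply (12) once to the diagonal part of the double sum, and twice to each of its two triangular parts.

## 3. A weak semicircle law

**Lemma 1.** *Uniformly for $|E|\le11$ and $\eta\ge\eta_0$,*
$$G_{ii}\prec\min(1,\eta^{-1}),\qquad N^{-1}\|G^{(i)}\|_{\rm HS}\prec\Psi,\qquad Z_i\prec\Psi,\tag{14}$$
$$s-m\prec\Theta,\qquad G_{ii}-m\prec\Psi+\Theta.\tag{15}$$

*Proof.* By (8),
$$r_i:=1+(z+s)G_{ii}=G_{ii}(h_{ii}-Z_i+s-s_i),\qquad \frac1N\sum_ir_i=1+zs+s^2.\tag{16}$$

*Step 1: boundedness.* We show that $G_{ii}\prec1$ for $\eta\ge N^{-l/12}$, by induction on $l=0,\dots,8$. For $\eta\ge1$ this is trivial.

In the inductive step we may assume $\eta<1$. Apply the induction hypothesis at $E+iN^{1/12}\eta$ and integrate the last bound in (11). This gives $G_{jj}(z)\prec N^{1/12}$ for all $j$. By (10), (11) and (13), $Z_i\prec N^{1/24}\Psi\le N^{-1/8}$. Hence $r_i\prec N^{-1/24}$.

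Off a negligible event, therefore, all $|r_i|\le\frac12$, and (16) gives $\frac12\le|s||z+s|\le\frac32$. The upper bound forces $|s|\le|z|+2\le14$. The lower bound then gives
$$|G_{ii}|\le\frac{3}{2|z+s|}\le3|s|\le42.$$
On the negligible event, use $|G_{ii}|\le1/\eta\le N$. This completes the induction. Now (14) follows from (10), (11) and (13). Applying (13) to $B=(G^{(i)})^2$ also gives $Z_i'\prec\Psi/\eta$.

*Step 2: concentration of $s$.* Put $u_i=-1/(z+s_i)$, which does not depend on row $i$. By (8),
$$\delta_i:=1-\frac{G_{ii}}{u_i}=G_{ii}(h_{ii}-Z_i),\qquad y_i:=1-\frac{u_i}{G_{ii}}=u_i(Z_i-h_{ii}).$$
By (14), $\delta_i\prec\Psi\le N^{-1/6}$. So $|u_i|\le2|G_{ii}|$ off a negligible event, while $|u_i|\le1/\eta$ always. Thus $u_i\prec\min(1,\eta^{-1})$ and $y_i\prec\Psi$.

Let $D_i=\operatorname{Tr}(G-G^{(i)})=G_{ii}'/G_{ii}$. Differentiating (8) gives $D_i=G_{ii}(1+s_i'+Z_i')$. Multiplying by $1-y_i$ and rearranging, we get
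$$\operatorname{Tr}G=\big[\operatorname{Tr}G^{(i)}+u_i(1+s_i')\big]+\big[u_iZ_i'+D_iy_i\big].$$
The first bracket does not depend on row $i$. The second is $O_\prec(\Psi/\eta)$, since $|D_i|\le1/\eta$.

Reveal the upper left $i\times i$ corners of $H$ one at a time. The first bracket contributes nothing to the $i$-th martingale difference of $\operatorname{Tr}G$, so that difference is $O_\prec(\Psi/\eta)$. By (12),
$$s-\mathbb Es\prec N^{-1/2}\Psi/\eta=\Theta.\tag{17}$$

*Step 3: the mean.* Since $(1-\delta_i)(1-y_i)=1$ and $\mathbb Ey_i=0$, we have $\mathbb E\delta_i=\mathbb E\delta_iy_i\prec\Psi^2$. Also $r_i-\delta_i=G_{ii}(s-s_i)\prec\Psi^2$. Put $t=\mathbb Es$. Taking expectations in (16) and using (17),
$$|t-m|\,|t-1/m|=|1+zt+t^2|\le b:=C_\varepsilon N^\varepsilon(\Psi^2+\Theta^2).$$
Fix $E$. As $\eta$ increases, $b$ decreases and $d=|m-1/m|$ increases.

Suppose $b<d^2/4$ at $\eta$. Then this holds on all of $[\eta,\infty)$, so $|t-m|$ never equals $d/2$ there. Since $t-m\to0$ at infinity, continuity gives $|t-m|<d/2$. Hence $|t-1/m|>d/2$ and $|t-m|\le2b/d\le\sqrt b$.

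If instead $b\ge d^2/4$, then $|t-m|\le\sqrt b+d\le3\sqrt b\le6b/d$.

In both cases $|t-m|\le6\min(b/\sqrt\eta,\sqrt b)$. Use the first bound when $\Theta\le\Psi$, noting that $\Psi^2/\sqrt\eta=\Theta$, and use the second otherwise. This gives $t-m\prec\Theta$, and so $s-m\prec\Theta$.

Finally, (8) and $-z=m+1/m$ give
$$\frac m{G_{ii}}=1-m(Z_i-h_{ii}+s_i-m).\tag{18}$$
By (4) and (11), $m(s_i-m)\prec|m|(\Theta+\Psi^2)\le2\Theta$, and $mh_{ii}\prec\Psi$. Multiplying (18) by $G_{ii}$ gives $G_{ii}-m\prec\Psi+\Theta$. ∎

## 4. Reduction to one quadratic form

Write $R=G^{(1)}$. Define a complex measure on $\mathbb C\setminus\mathbb R$ by
$$\nu(dz)=-\frac1{2\pi}\,m(z)\,\mu(dE)\,dy,\qquad z=E+iy,$$
and put
$$A=\int_{|\operatorname{Im}z|\ge\eta_0}R(z)\,\nu(dz),\qquad X=\sqrt N\big(h_1^*Ah_1-N^{-1}\operatorname{Tr}A\big).$$
The matrix $A$ is Hermitian and depends only on $\widehat H$. Therefore $X$ is real, centered, and independent of $h_{11}$. By (4), we have the deterministic bound
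$$\|A\|\le C\int_{\eta_0}^\infty\frac{\min(1,\eta^{-1})}\eta\,d\eta\le C\log N.\tag{19}$$

**Proposition 2.** *We have*
$$f_N=\Omega_f+a_0h_{11}+\frac X{\sqrt N}+O_\prec(N^{-2/3}),\qquad \widetilde f_N=\Omega_f+\widetilde a_0h_{11}+\frac X{\sqrt N}+O_\prec(N^{-2/3}).$$

*Proof.* Both formulas are linear in $f$, and they are exact for affine $f$. By (1), it suffices to prove them for $f(x)=|x-E|$, uniformly in $|E|\le10$. In that case $\mu=2\delta_E$ and
$$\frac X{\sqrt N}=-\frac2\pi\int_{\eta_0}^\infty\operatorname{Re}(mZ_1)\,d\eta.$$

For real $t$ we have the elementary integrals
$$|t|=\frac2\pi\int_0^\infty\log\frac{|t-i\eta|}\eta\,d\eta,\qquad \operatorname{sgn}t=\frac2\pi\int_0^\infty\operatorname{Re}\frac1{t-i\eta}\,d\eta.$$
The second shows that, for real integrable $\gamma$,
$$\frac2\pi\int_0^\infty\operatorname{Re}S_\gamma(E+i\eta)\,d\eta=\int\operatorname{sgn}(x-E)\,\gamma(x)\,dx.\tag{20}$$
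Apply the first with $t=x-E$. Sum it over the eigenvalues $x$ of each matrix, and also integrate it against $\alpha$. By Cramer's rule, $G_{11}=\det(\widehat H-z)/\det(H-z)$. Together with (6), this gives the exact identities
$$f_N-\Omega_f=\frac2\pi\int_0^\infty\log\Big|\frac{m(z)}{G_{11}(z)}\Big|\,d\eta,\qquad \widetilde f_N-\Omega_f=\frac2\pi\int_0^\infty\log\Big|\frac{m(z)}{G_{11}(z+h_{11})}\Big|\,d\eta.\tag{21}$$
Write the two ratios as $1-Y$ and $1-\widetilde Y$.

*Expanding the ratios.* We claim that, for $\eta\ge\eta_0$,
$$Y=m(Z_1-h_{11})+O_\prec(\Theta),\qquad \widetilde Y=m(Z_1+h_{11}m')+O_\prec(\Theta).\tag{22}$$
The first formula follows from (18). For the second, put $\widetilde z=z+h_{11}$. By (8),
$$\widetilde Y=m(z)\big[Z_1(\widetilde z)+(s_1-m)(\widetilde z)+m(\widetilde z)-m(z)\big].$$
We estimate the three parts.

- We have $Z_1(\widetilde z)-Z_1(z)\prec N^{-1/2}\Psi/\eta=\Theta$. This is (13) for $B=h_{11}R(\widetilde z)R(z)$, which is independent of $h_1$.
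- We have $(s_1-m)(\widetilde z)\prec\Theta+\Psi^2$. Indeed, $s_1$ is independent of $h_{11}$, so on $\{|h_{11}|\le1\}$ we may condition on $h_{11}$ and use the bound on $s_1-m$ from (11) and (15). On the negligible complement, use $|s_1-m|\le2/\eta=2N\Psi^2$.
- By (5), $|m(\widetilde z)-m(z)-h_{11}m'(z)|\le h_{11}^2\eta^{-3/2}\prec\Theta$.

Since $|m|\Psi^2\le\Theta$, this proves (22).

*Linearizing the logarithm.* By (5), (14) and (22), both $Y$ and $\widetilde Y$ are $O_\prec\big(|m|(\Psi+N^{-1/2})+\Theta\big)$. Since $\Theta\le1$, (4) gives $|Y|^2,|\widetilde Y|^2\prec\Theta$. Moreover, $1/|m|=|z+m|\le\eta+11$, so
$$|1-Y|\ge\eta|m|\ge\frac1{12N}.$$
Any complex number $Y$ with $|1-Y|\ge1/(12N)$ satisfies
$$\big|\log|1-Y|+\operatorname{Re}Y\big|\le C|Y|^2\log N.$$
For $|Y|\le\frac12$ this is Taylor's theorem. Otherwise it follows from $\big|\log|1-Y|\big|\le\log(12N)+|Y|$. The same applies to $\widetilde Y$.

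Thus, for $\eta\ge\eta_0$, the integrands in (21) are $-\operatorname{Re}Y$ and $-\operatorname{Re}\widetilde Y$ up to $O_\prec(\Theta)$. This error and the error in (22) integrate to $O_\prec(N^{-2/3})$, because
$$\int_{\eta_0}^\infty\Theta\,d\eta=2N^{-2/3}.$$

*Small $\eta$.* Let $L(\eta)$ be either integrand in (21). We have just seen that $L(\eta_0)\prec1$. By (6) and (11), $|L'(\eta)|\le2/\eta$ for all $\eta>0$. Hence
$$\int_0^{\eta_0}|L|\,d\eta\le\eta_0\big(|L(\eta_0)|+2\big)\prec N^{-2/3}.$$

*The main terms.* The $Z_1$ terms in (22) give $X/\sqrt N$. The coefficients of $h_{11}$ are
$$\frac2\pi\int_{\eta_0}^\infty\operatorname{Re}m\,d\eta\qquad\text{and}\qquad-\frac2\pi\int_{\eta_0}^\infty\operatorname{Re}(mm')\,d\eta.$$
By (4) and (5), extending these integrals to $0$ changes them by $O(\sqrt{\eta_0})$, and $h_{11}\sqrt{\eta_0}\prec N^{-5/6}$. By (6) and (20), the extended integrals are $a_0$ and $\widetilde a_0$. ∎

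## 5. The conditional variance

Expanding the square gives $\mathbb E[X^2\mid\widehat H]=\mathcal B(A,A)$, where $\mathcal B$ is the bilinear form
$$\mathcal B(P,Q)=\frac1N\Big[\operatorname{Tr}PQ+|\sigma_2|^2\operatorname{Tr}PQ^{\mathsf T}+(\sigma_4-2-|\sigma_2|^2)\sum_jP_{jj}Q_{jj}\Big].$$

In this section $z$ and $\zeta$ may lie in either half-plane, with real parts in $[-10,10]$. Put
$$\eta=|\operatorname{Im}z|,\qquad \eta'=|\operatorname{Im}\zeta|,\qquad \kappa=(\eta\eta')^{-1/2},\qquad w=m(z)m(\zeta).$$
By (4) and Cauchy–Schwarz,
$$\sum_{k\ge1}|w|^k\le\kappa.\tag{23}$$
Define
$$\begin{aligned}c(w)&=K_1(w)+|\sigma_2|^2K_{\sigma_2}(w)+(\sigma_4-2-|\sigma_2|^2)w\\&=(\sigma_4-1)w+\sum_{k\ge2}\big(1+|\sigma_2|^2\tau_{k-1}(\sigma_2)\big)w^k.\end{aligned}$$

**Lemma 3.** *For $\eta,\eta'\ge N^{-1/2}$,*
$$\mathcal B(R(z),R(\zeta))=c(w)+O_\prec\big(N^{-1/4}(\kappa+\kappa^2)\big).$$

*Proof.* Let $G=G(z)$. We treat two cases together:
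$$(\Gamma,g_i,\theta)=(G(\zeta),h_i,1)\qquad\text{or}\qquad(\Gamma,g_i,\theta)=(G(\zeta)^{\mathsf T},\bar h_i,\sigma_2).$$
Correspondingly, $\Gamma^{(i)}$ is $G^{(i)}(\zeta)$ or its transpose. By (11),
$$\|G\Gamma-G^{(i)}\Gamma^{(i)}\|_{\rm tr}\le2\kappa^2.\tag{24}$$
For any matrix $B$, $\sum_j|B_{jj}|\le\|B\|_{\rm tr}$. So (11) and (24) allow us to replace $\mathcal B(R(z),R(\zeta))$ by $\mathcal B(G(z),G(\zeta))$, at a cost of $O(\kappa^2/N)$.

In the present range, $\Theta\le\Psi\le N^{-1/4}$ at both points. Write $G_{ii}\Gamma_{ii}-w=(G_{ii}-m(z))\Gamma_{ii}+m(z)(\Gamma_{ii}-m(\zeta))$. Lemma 1 and (4) bound this both by $N^{-1/4}$ and by $N^{-1/2}\kappa$. Hence
$$G_{ii}\Gamma_{ii}=w+O_\prec\big(N^{-1/4}\min(1,\kappa)\big).\tag{25}$$
This handles the last term of $\mathcal B$. It remains to show that $N^{-1}\operatorname{Tr}G\Gamma$ equals $K_\theta(w)$ up to the stated error.

Put $v_i=(G\Gamma)_{ii}$. By (10) and (14), $v_i\prec\kappa$. By (9),
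$$v_i=G_{ii}\Gamma_{ii}\big(1+h_i^*G^{(i)}\Gamma^{(i)}g_i\big).\tag{26}$$
Let $F$ be the matrix with entries $\theta/N$ above the diagonal, $\bar\theta/N$ below it, and $0$ on it. Then, by (24),
$$\mathbb E_i\,h_i^*G^{(i)}\Gamma^{(i)}g_i=\sum_jF_{ij}(G^{(i)}\Gamma^{(i)})_{jj}=(Fv)_i+O(\kappa^2/N).$$
Here $\kappa^2/N\le N^{-1/2}\kappa$. The fluctuation around this mean is controlled by (13), since
$$N^{-1}\|G^{(i)}\Gamma^{(i)}\|_{\rm HS}\prec\frac1{\eta'\sqrt{N\eta}}\le N^{-1/4}\kappa.$$
Insert these estimates and (25) into (26), and use $\min(1,\kappa)(1+\kappa)\le2\kappa$. We obtain
$$v_i=w\big(1+(Fv)_i\big)+O_\prec(N^{-1/4}\kappa).$$

The absolute row sums of $F$ are at most $1$. So the Neumann series and (23) give
$$v_i=\sum_{k\ge0}w^{k+1}(F^k\mathbf 1)_i+O_\prec\big(N^{-1/4}\kappa(1+\kappa)\big),$$
where $\mathbf 1=(1,\dots,1)^{\mathsf T}$. With $t_l$ as in (2), put $j_l=\lceil Nt_l\rceil$. Then
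$$\frac1N\sum_i(F^k\mathbf 1)_i=\mathbb E\prod_{l=1}^kNF_{j_{l-1}j_l}.$$
This product agrees with the one in (2) unless two consecutive $j_l$ coincide, in which case it is $0$. Its expectation therefore differs from $\tau_k(\theta)$ by at most $k/N$. By (23), $\sum_kk|w|^{k+1}\le\kappa^2$. Averaging $v_i$ over $i$ completes the proof. ∎

**Proposition 4.** $\mathbb E[X^2\mid\widehat H]=V_f+O_\prec(N^{-1/4})$.

*Proof.* By bilinearity,
$$\mathcal B(A,A)=\iint_{\eta,\eta'\ge\eta_0}\mathcal B(R(z),R(\zeta))\,\nu(dz)\,\nu(d\zeta).$$
By (4),
$$\int\eta^{-1/2}\,d|\nu|\le C,\qquad\int_{\eta<N^{-1/2}}\eta^{-1/2}\,d|\nu|\le CN^{-1/4},\qquad\int_{\eta\ge N^{-1/2}}\eta^{-1}\,d|\nu|\le C\log N.$$
By Cauchy–Schwarz and (14), $\mathcal B(R(z),R(\zeta))\prec\kappa$ for $\eta,\eta'\ge\eta_0$. By (23), $|c(w)|\le C\kappa$ everywhere. So the region $\min(\eta,\eta')<N^{-1/2}$ contributes $O_\prec(N^{-1/4})$ to the integral of either kernel. Applying Lemma 3 on the remaining region gives
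$$\mathcal B(A,A)=\iint c\big(m(z)m(\zeta)\big)\,\nu(dz)\,\nu(d\zeta)+O_\prec(N^{-1/4}),$$
where the integral has no cutoff.

By (23), we may integrate the series for $c$ term by term. The term $w^k$ gives $(\int m^k\,d\nu)^2$. For $k\ge1$, (7) and (20) yield
$$\int m^k\,d\nu=\frac{(-1)^{k+1}}2\iint\operatorname{sgn}(x-E)\,U_k(x)\rho(x)\,dx\,\mu(dE)=(-1)^{k+1}a_k.$$
The last step uses $f'(x)=c_1+\frac12\int\operatorname{sgn}(x-E)\,\mu(dE)$ and $\int U_k\rho=0$. The resulting series is (3). ∎

## 6. Higher cumulants and the end of the proof

**Lemma 5.** *Let $\xi_1,\dots,\xi_N$ be independent centered complex variables with $\mathbb E|\xi_j|^p\le C_p$ for all $p$. Let $M$ be a deterministic Hermitian matrix with $\|M\|\le1$. For $k\ge3$, the $k$-th cumulant of $\xi^*M\xi$ is $O(N^{(k-1)/2})$, uniformly in $M$.*

*Proof.* To a partition $\pi$ of $\{1,\dots,2k\}$ attach a graph, with loops and multiple edges allowed. Its vertices are the blocks of $\pi$. For $e=1,\dots,k$, its $e$-th edge joins the block $B(2e-1)$ containing $2e-1$ to the block $B(2e)$ containing $2e$. The Leonov–Shiryaev formula [LS] states that
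$$\operatorname{cum}(W_1W_2,\dots,W_{2k-1}W_{2k})=\sum_\pi\prod_{B\in\pi}\operatorname{cum}(W_l:l\in B),$$
where the sum is over the partitions whose graph is connected.

Expand the cumulant of $\sum_{i,j}M_{ij}\bar\xi_i\xi_j$ multilinearly and apply this formula. By independence and centering, a block contributes only if it has at least two elements, all carrying the same index. The cumulant is therefore a sum of $O_k(1)$ terms
$$\Sigma_\pi=\sum_{(j_B)}\ \prod_{B\in\pi}c_B(j_B)\prod_{e=1}^kM_{j_{B(2e-1)}\,j_{B(2e)}},\qquad|c_B(j)|\le C_k.$$
Each $j_B$ runs freely over $1,\dots,N$. The graph is connected and no block is a singleton, so every vertex meets at least two distinct edges.

*Case 1: every vertex meets exactly two edges.* Then the graph is a cycle, or a path with a loop at each end. For a cycle, $\Sigma_\pi=\operatorname{Tr}P$, where $P$ is a product of copies of $M$, $M^{\mathsf T}$ and bounded diagonal matrices. For a path, $\Sigma_\pi=x^{\mathsf T}Py$, where $P$ is such a product and the vectors $x,y$ have bounded entries. In both cases $|\Sigma_\pi|\le CN\le CN^{(k-1)/2}$.

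*Case 2: some vertex $B$ meets at least three edges.* We use the following form of Cauchy–Schwarz. If each summation index occurs in at least two of the nonnegative arrays $\Phi_e$, then
$$\sum\prod_e\Phi_e\le\prod_e\|\Phi_e\|_{\ell^2}.$$
To prove it, sum over one index at a time. Apply Cauchy–Schwarz to two factors containing that index, and $\ell^\infty\le\ell^2$ to any others containing it.

Fix $j_B$ and apply this inequality to the remaining indices. An edge meeting $B$ gives a row, a column or an entry of $M$, with $\ell^2$ norm at most $1$. Any other edge gives at most $\|M\|_{\rm HS}\le\sqrt N$. Summing over $j_B$, we get $|\Sigma_\pi|\le CN\cdot N^{(k-3)/2}=CN^{(k-1)/2}$. ∎

**Proof of the Theorem.** Condition on $\widehat H$, so that $A$ is fixed. The first conditional cumulant of $X$ is $0$. The second is $\mathcal V=\mathcal B(A,A)$, which is $O(\log^2N)$ by (19). By (19) and Lemma 5 with $\xi=\sqrt Nh_1$, the $j$-th is $O(N^{-1/2}\log^jN)$ for $j\ge3$.

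Let $\gamma_k$ be the $k$-th moment of a standard Gaussian. The moment–cumulant formula gives
$$\mathbb E[X^k\mid\widehat H]=\gamma_k\mathcal V^{k/2}+O(N^{-1/2}\log^kN).$$
Since $\gamma_k=0$ for odd $k$, only integer powers of $\mathcal V$ occur. Proposition 4 then yields
$$\mathbb EX^k=\mathbb E\Delta_f^k+O(N^{-1/4+\varepsilon}).$$
In particular, $X\prec1$.

Since $\mathbb EX=\mathbb Eh_{11}=0$, Proposition 2 gives both estimates for the means. It also gives $T_N=X+O_\prec(N^{-1/6})$. As $X$ is independent of $\xi_{11}$,
$$\mathbb E\,T_N^k\xi_{11}^l=\mathbb EX^k\,\mathbb E\xi_{11}^l+O(N^{-1/6+\varepsilon})=\mathbb E\Delta_f^k\,\mathbb E\xi_{11}^l+O(N^{-1/6+\varepsilon}).$$
Convergence in distribution follows by the method of moments. ∎

## 7. Comparison with the formulas of [ES1]

This section is not needed for the proof. It refers to the arXiv text of [ES1].

**The variance.** There the variance is written as $V_{f,1}+|\sigma_2|^2V_{\sigma_2}+(\sigma_4-1)V_{f,2}$. Since $U_0=1$ and $U_1=x$, Parseval's identity gives
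$$V_{f,1}=\int f'^2\rho-\Big(\int f'\rho\Big)^2-\Big(\int xf'\rho\Big)^2=\sum_{k\ge2}a_k^2,\qquad V_{f,2}=\Big(\int xf'\rho\Big)^2=a_1^2.$$

To compare the remaining term, we sum the series $K=K_\theta(w)$. Let $q(t)$ be the same series with the expectations in (2) conditioned on $t_0=t$. Then $K=\int_0^1q$ and
$$q(t)=w\Big(1+\theta\int_t^1q+\bar\theta\int_0^tq\Big).$$
Hence $q'=-2iw(\operatorname{Im}\theta)q$. Comparing $q(1)$ with $q(0)$ gives $1+\bar\theta K=e^{-2iw\operatorname{Im}\theta}(1+\theta K)$. For nonreal $\theta$, solving for $K$ gives
$$K_\theta(w)-w=\frac{(1+w\operatorname{Re}\theta)J-w}{1-J\operatorname{Re}\theta},\qquad J=\frac{\tan(w\operatorname{Im}\theta)}{\operatorname{Im}\theta}.$$
For real $\theta$ the same formula holds with $J=w$. This is the tangent expression in [ES1], where $V_{\sigma_2}$ is defined as
$$\frac1{2\pi^2}\operatorname{Re}\iint f'(x)f'(y)\Big[P\big(m_x\overline{m_y}\big)-P(m_xm_y)\Big]dx\,dy,\qquad m_x=m(x+i\eta_0).$$

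Take $P(w)=w(K_{\sigma_2}(w)-w)$. Expanding $P$ shows that this integral equals
$$\sum_{k\ge2}\tau_{k-1}(\sigma_2)\Big(\frac1\pi\int f'(x)\operatorname{Im}m_x^{k+1}\,dx\Big)^2.$$
By (7), this is the sum $\sum_{k\ge2}\tau_{k-1}(\sigma_2)a_k^2$ in (3), with $f'$ replaced by its Poisson smoothing at scale $\eta_0$. Such smoothing changes $\operatorname{sgn}(x-E)$, and hence $f'$, by $O(\sqrt{\eta_0})$ in $L^2$. So the two sums differ by $O(N^{-1/3})$, which is within the error of the theorem.

The printed definition has $w^2$ in place of the prefactor $w$ in $P$. This is a misprint. For $\sigma_2=1$ it would give $\sum_{k\ge3}a_k^2$, whereas the same theorem correctly states that $V_{\sigma_2}=V_{f,1}$ in that case.

**The sign of $\widetilde a_0$.** The coefficient of $\xi_{11}$ in $\widetilde f_N$ is printed as $+\frac12\int xf''\rho$. The example $f(x)=x^3$ confirms that the sign is negative. Here, exactly,
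$$\widetilde f_N=3\sum_{i,j\ge2}h_{1i}h_{ij}h_{j1}-3h_{11}\|h_1\|^2,$$
and $\|h_1\|^2\to1$. So the coefficient is $-3=-\frac12\int xf''\rho$.
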